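\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}

\title{Spread edge-colourings by halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H \sub K_{n,n}$ be dense, regular and quasirandom.
Keevash showed that there is an $O(1/n)$-spread distribution
on the optimal edge-colourings of $H$, and Jain and Pham independently
obtained essentially the same result.
This determines the thresholds for Latin squares and Steiner Triple Systems.
We give a short proof, by induction on the degree, which moreover
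yields an $O(1/d)$-spread distribution for every $d$-regular bipartite expander.
\end{abstract}

\section{Introduction}

By a theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP},
one can bound the threshold for a random set to contain some structure
by exhibiting a spread probability distribution on such structures.
For perfect matchings in complete hypergraphs the uniform distribution
is easily seen to be suitable. For Latin squares the uniform distribution
is much harder to understand (see Allsop and Morris \cite{AM} for recent progress),
so the threshold results have relied on specially constructed distributions.

The threshold problem for Latin squares was raised by Johansson,
and the answer $\Theta(n^{-1}\log n)$ was conjectured by
Casselgren and H\"aggkvist and by Luria and Simkin.
Simkin made the analogous conjecture for Steiner Triple Systems.
We refer to \cite{KKKMO} for this history.
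Sah, Sawhney and Simkin \cite{SSS} proved an upper bound of $n^{-1+o(1)}$
for both problems. Kang, Kelly, K\"uhn, Methuku and Osthus \cite{KKKMO}
then obtained $O(n^{-1}\log^2 n)$, and showed that both conjectures would follow
from an $O(1/n)$-spread distribution on the optimal edge-colourings
of any nearly complete regular bipartite graph.

Such distributions were found independently by Keevash \cite{K}
and by Jain and Pham \cite{JP}. Keevash combines iterative absorption
with a delicate random greedy process. The argument of Jain and Pham,
which is the simplest that we know of, recursively splits the graph into regular
pieces, using the local lemma to control degrees and flows to correct them.
Here we show that a recursion of this kind can be reduced to one short lemma
about cutting an expander in half.

\subsection{Results}

We give a new proof of the following theorem, which is \cite[Theorem 1.1]{K}.
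The terminology is explained in Section \ref{sec:def}.

\begin{thm} \label{thm:main}
Given $\delta>0$, there is $K>0$ with the following property.
Every $r$-regular $(\delta,r/n)$-uniform graph $H \sub K_{n,n}$ with $r>\delta n$
admits a $K/n$-spread probability distribution on its optimal edge-colourings.
\end{thm}

The known applications follow from Theorem \ref{thm:main} by \cite{FKNP}
and the reductions in \cite{KKKMO}, as explained in \cite{K}.
We have nothing to add to these deductions, and only recall the conclusions.

\begin{cor}[\cite{JP,K}]
For some absolute constant $C$, if $p \ge Cn^{-1}\log n$
then each of the following holds with high probability.

1. A $p$-random set of triangles of $K_{n,n,n}$ contains a Latin square of order $n$.

2. A $p$-random set of triangles of $K_n$ contains a Steiner Triple System of order $n$,
provided that $n \equiv 1,3$ mod $6$.

3. If each edge of $K_{2n}$ is given a $p$-random list from $2n-1$ colours
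then there is a proper edge-colouring from these lists.
\end{cor}

We will deduce Theorem \ref{thm:main} from a result for expanders of
any degree (Theorem \ref{thm:main+}). The proof splits a $d$-regular bipartite
expander at random into two regular expanders of about half the degree.
Most edges are assigned to a half by independent choices,
a proportion $2d^{-1/3}$ are left undecided,
and we condition on every cut being divided in about the expected proportions.
This single condition allows a flow to distribute the undecided edges so that
both halves are regular, and it also ensures that both halves expand.
The loss in expansion and in spreadness is a factor $1+O(d^{-1/3})$,
so the total loss over all halvings is bounded.

Several of these ideas come from earlier work.
Flows were used to regularise the pieces in \cite{KKKMO}.
From Jain and Pham \cite{JP} we take the recursive scheme with summable losses,
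the polynomially small reserve of edges for corrections,
and the use of the conditional local lemma of
Haeupler, Saha and Srinivasan \cite{HSS} to prove spreadness.
Applying the local lemma to the cuts of connected sets is the method
of Frieze and Molloy \cite{FM} for splitting an expander,
and halving is a classical approach to bipartite edge-colouring (see Gabow \cite{G}).

Our contribution is to combine these so that the induction concerns one fixed graph.
In \cite{JP} the local lemma is applied only to degrees,
as the conditions on small sets appear to have too many dependencies.
Four further families of edge-distribution conditions are therefore
established separately. One of them relies on the spreadness of the random graph
produced by the previous rounds, so holds only for most such graphs,
and the flow condition is then checked by cases.
Here the local lemma handles all cuts at once, the flow condition follows by adding
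two inequalities, and there are no failure probabilities to carry between rounds.
The only results that we quote in proving Theorem \ref{thm:main} are
Hoeffding's inequality, Hoffman's theorem on flows
and K\"onig's edge-colouring theorem.

\subsection{Definitions} \label{sec:def}

All graphs are regular and bipartite, with parts $U_1,U_2$ of size $n$,
and we identify spanning subgraphs with their edge sets.
Logarithms are natural.

A \emph{factorisation} of $G$ is an ordered partition $(G_1,\dots,G_m)$
of its edges into spanning subgraphs. When these are perfect matchings we call it
a \emph{$1$-factorisation} or an \emph{optimal edge-colouring}.
K\"onig's theorem states that every regular bipartite graph has one.
A random factorisation (or its distribution) is \emph{$\sigma$-spread} if
\[ \mb{P}(S_c \sub G_c \text{ for all } c \in [m]) \le \sigma^{|S_1|+\dots+|S_m|} \]
for all sets of edges $S_1,\dots,S_m$.
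It is enough to check this for disjoint sets, as otherwise the probability is zero.
The condition is automatic when $\sigma \ge 1$.

We write $H[V_1,V_2]$ for the set of edges of $H$ between $V_1 \sub U_1$ and $V_2 \sub U_2$.
We call $H$ \emph{$(\delta,p)$-uniform} if $|H[V_1,V_2]|$ differs from $p|V_1||V_2|$
by at most $\delta p|V_1||V_2|$ whenever $|V_1|,|V_2| \ge \delta n$.

For $X \sub V(G)$, the \emph{cut} $\pl X$ is the set of edges with exactly one end in $X$.
We partition it as $\pl_1 X \cup \pl_2 X$, where $\pl_j X$ consists of the edges
whose end in $X$ belongs to $U_j$.
A $d$-regular graph is an \emph{$\eps$-expander}
if $|\pl X| \ge \eps d|X|$ whenever $|X| \le n$.

\section{Preliminaries}

\subsection{Probability}

We use Hoeffding's inequality \cite{Hoe} in the following form.

\begin{lem} \label{lem:hoeffding}
If $Z$ is a sum of at most $m$ independent $\{0,1\}$-valued random variables
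and $s>0$ then $\mb{P}(|Z-\mb{E}Z|>s) \le 2e^{-2s^2/m}$.
\end{lem}

Next we give a version of the conditional local lemma \cite{HSS}.
We include its proof, which adds one variable at a time,
in the manner of Bernshteyn's Local Cut Lemma \cite{B}.

\begin{lem} \label{lem:local}
Let $(t_e: e \in E)$ be finitely many independent random variables and $0<\eta<1$.
Let $(\mc{B}_j)$ be finitely many events, where $\mc{B}_j$ is determined by
the variables in a non-empty set $E_j \sub E$. Suppose that
\[ \sum_{j:\, e \in E_j} (1-\eta)^{-|E_j|}\, \mb{P}(\mc{B}_j) \le \eta
\qquad \text{for all } e \in E. \]
Then the event $\mc{N}$ that no $\mc{B}_j$ occurs has positive probability, and
$\mb{P}(\mc{A} \mid \mc{N}) \le (1-\eta)^{-|S|}\, \mb{P}(\mc{A})$
for any event $\mc{A}$ determined by the variables in $S \sub E$.
\end{lem}

\begin{proof}
For $T \sub E$ let $\mc{N}_T$ be the event that no $\mc{B}_j$ with $E_j \sub T$ occurs,
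and let $z(T)=\mb{P}(\mc{N}_T)$.
We show by induction on $|T|$ that $z(T) \ge (1-\eta)z(T-e)$ for all $e \in T$.
If $\mc{N}_{T-e}$ holds but $\mc{N}_T$ fails then, for some $j$ with $e \in E_j \sub T$,
the independent events $\mc{B}_j$ and $\mc{N}_{T \sm E_j}$ both hold.
Repeated use of the induction hypothesis gives
$z(T \sm E_j) \le (1-\eta)^{-|E_j|} z(T-e)$, so
\[ z(T-e)-z(T) \le \sum_{j:\, e \in E_j \sub T} \mb{P}(\mc{B}_j)\, z(T \sm E_j)
\le \eta\, z(T-e), \]
completing the induction. As $z(\emptyset)=1$ we have $\mb{P}(\mc{N})=z(E)>0$.
Finally, $\mc{A}$ is independent of $\mc{N}_{E \sm S} \supseteq \mc{N}$, so
$\mb{P}(\mc{A} \cap \mc{N}) \le \mb{P}(\mc{A})\, z(E \sm S)
\le \mb{P}(\mc{A}) (1-\eta)^{-|S|} z(E)$.
\end{proof}

\subsection{Flows}

We recall Hoffman's theorem (see \cite[Chapter 11]{Sch}).
Consider a digraph with integers $\ell(e) \le u(e)$ on the arcs
and integers $b(v)$ on the vertices, where $\sum_v b(v)=0$.
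There is an integer flow $x$ with $\ell \le x \le u$ and net outflow $b(v)$
at each $v$ if and only if every vertex set $X$ satisfies
\[ \sum_{e \text{ leaving } X} \ell(e) - \sum_{e \text{ entering } X} u(e)
\le \sum_{v \in X} b(v). \]

\begin{lem} \label{lem:flow}
Let $G$ be $d$-regular, let $d=d_1+d_2$ with $d_1,d_2 \in \mb{N}$, and write $p_i=d_i/d$.
Suppose that $L_1,L_2 \sub G$ are disjoint and every $X \sub V(G)$ satisfies
\begin{equation} \label{eq:flow}
|L_1 \cap \pl_1 X| + |L_2 \cap \pl_2 X| \le p_1|\pl_1 X| + p_2|\pl_2 X|.
\end{equation}
Then $G$ has a factorisation $(G_1,G_2)$ in which each $G_i$ is $d_i$-regular
and contains $L_i$.
\end{lem}

\begin{proof}
Direct all edges from $U_1$ to $U_2$, so that $\pl_1 X$ leaves $X$ and $\pl_2 X$ enters $X$.
Let $\ell$ and $u$ be the indicators of $L_1$ and $G \sm L_2$,
and let $b$ be $d_1$ on $U_1$ and $-d_1$ on $U_2$.
By regularity, $d|X \cap U_1|-d|X \cap U_2| = |\pl_1 X|-|\pl_2 X|$.
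Hoffman's condition is therefore
\[ |L_1 \cap \pl_1 X| - |\pl_2 X \sm L_2| \le p_1(|\pl_1 X|-|\pl_2 X|), \]
which rearranges to \eqref{eq:flow}.
Let $G_1$ consist of the edges with flow $1$, and $G_2$ of those with flow $0$.
\end{proof}

\subsection{Expansion}

The uniformity assumption is used only in the next lemma.

\begin{lem} \label{lem:expand}
Suppose $H \sub K_{n,n}$ is $r$-regular and $(\delta,r/n)$-uniform with $r>\delta n$.
Then $H$ is an $\eps$-expander, where $\eps=1/16$ if $\delta \le 1/2$
and $\eps=(2\delta-1)/4$ otherwise.
\end{lem}

\begin{proof}
Let $|X| \le n$ and $X_i=X \cap U_i$. By symmetry we may assume $|X_1| \ge |X_2|$,
so $|X_1| \ge |X|/2$ and $|X_2| \le n/2$. Writing $Y=U_2 \sm X_2$,
it is enough to prove $|H[X_1,Y]| \ge 2\eps r|X_1|$.

Each vertex of $X_1$ has at least $r-|X_2|$ neighbours in $Y$.
This suffices if $\delta>1/2$, as then $r-|X_2| \ge (\delta-1/2)n \ge 2\eps r$.
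It also suffices if $\delta \le 1/2$ and $|X_2| \le 7r/8$.
In the remaining case $\delta \le 1/2$ and $|X_1|>7r/8$,
so by adding at most $r/8$ vertices to $X_1$ we obtain $W \sub U_1$ with $|W| \ge r>\delta n$.
As $|Y| \ge n/2 \ge \delta n$, uniformity gives $|H[W,Y]| \ge r|W|/4$.
The added vertices meet at most $r^2/8 \le r|W|/8$ edges,
so $|H[X_1,Y]| \ge r|W|/8 \ge 2\eps r|X_1|$.
\end{proof}

\section{Iterative halving}

By Lemma \ref{lem:expand} and the bound $K/r<K/(\delta n)$,
Theorem \ref{thm:main} is a consequence of the following result.

\begin{thm} \label{thm:main+}
Given $\eps>0$, there is $K>0$ such that for all $d \ge 1$,
every $d$-regular bipartite $\eps$-expander
has a $K/d$-spread random $1$-factorisation.
\end{thm}

We obtain this by iterating the next lemma, which will be proved in Section \ref{sec:halve}.

\begin{lem} \label{lem:halve}
Let $G$ be a $d$-regular bipartite $\eps$-expander,
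where $d \ge 10^6$ and $\eps d^{1/3} \ge 6\log d$.
Put $d_1=\lfloor d/2 \rfloor$, $d_2=\lceil d/2 \rceil$ and $\lambda=1-6d^{-1/3}$.
Then $G$ has a random factorisation $(G_1,G_2)$ with the following properties.

1. In every outcome, each $G_i$ is a $d_i$-regular $\lambda\eps$-expander.

2. For all disjoint $S_1,S_2 \sub G$ we have
$\mb{P}(S_1 \sub G_1,\ S_2 \sub G_2) \le \prod_{i=1}^2 \big(\tfrac{d_i}{\lambda d}\big)^{|S_i|}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main+}]
Fix an integer $D \ge 10^6$ such that $\eps d^{1/3} \ge 12\log d$ for all $d \ge D$,
and let $K=4D$. For $d<D$ any $1$-factorisation will do, as $K/d>1$.
For $d \ge D$ let $w(d)=1-50d^{-1/3} \in [1/2,1]$.
We prove the following stronger statement by induction on $d \ge D$:
\begin{center}
every $d$-regular bipartite $\eps w(d)$-expander $G$
has a $Kw(d)/d$-spread random $1$-factorisation.
\end{center}
If $d<2D$ then $Kw(d)/d>1$, so again any $1$-factorisation will do.
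Otherwise, take $(G_1,G_2)$ from Lemma \ref{lem:halve}, with $\eps w(d)$ in place of $\eps$.
We have $D \le d_i \le 2d/3$ and $(3/2)^{1/3}>1.14$, so
\begin{equation} \label{eq:w}
w(d_i) \le 1-57d^{-1/3} \le (1-6d^{-1/3})(1-50d^{-1/3}) = \lambda w(d).
\end{equation}
Hence each $G_i$ is an $\eps w(d_i)$-expander.
Given $(G_1,G_2)$, we independently choose $Kw(d_i)/d_i$-spread $1$-factorisations
of the two graphs $G_i$, and concatenate them to form
a $1$-factorisation $(M_1,\dots,M_d)$ of $G$.

Consider disjoint sets of edges $T_1,\dots,T_d$.
Let $S_1$ be the union of the first $d_1$ of them and $S_2$ the union of the rest.
If all $T_c \sub M_c$ then $S_1 \sub G_1$ and $S_2 \sub G_2$.
Conditioning on $(G_1,G_2)$ and using \eqref{eq:w}, we obtain
\[ \mb{P}(T_c \sub M_c \text{ for all } c)
\le \prod_{i=1}^2 \Big( \frac{d_i}{\lambda d} \cdot \frac{Kw(d_i)}{d_i} \Big)^{|S_i|}
\le \Big( \frac{Kw(d)}{d} \Big)^{|T_1|+\dots+|T_d|}. \qedhere \]
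\end{proof}

\section{Balanced cuts} \label{sec:halve}

Here we prove Lemma \ref{lem:halve}, and so finish the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Lemma \ref{lem:halve}]
Write $q=d^{-1/3} \le 1/100$ and $p_i=d_i/d \ge 1/3$.
Independently give each edge of $G$ the label $1$, $2$ or $*$,
with respective probabilities $p_1-q$, $p_2-q$ and $2q$.
Let $L_i$ be the set of edges labelled $i$.
Call $X \sub V(G)$ \emph{balanced} if
\begin{equation} \label{eq:bal}
\Big|\, |L_i \cap \pl_j X| - (p_i-q)|\pl_j X| \,\Big| \le \frac{q}{2}|\pl X|
\qquad \text{for all } i,j \in \{1,2\}.
\end{equation}
Let $\mc{C}$ be the family of non-empty sets $X$ with $|X| \le n$ and $G[X]$ connected.
For $X \in \mc{C}$ let $\mc{B}_X$ be the event that $X$ is not balanced.

We first check that Lemma \ref{lem:local} applies to these events with $\eta=1/d$.
The event $\mc{B}_X$ is determined by the labels on $\pl X$,
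and $\eps d|X| \le |\pl X| \le d|X|$.
The lower bound and Lemma \ref{lem:hoeffding} give
\[ \mb{P}(\mc{B}_X) \le 8e^{-q^2|\pl X|/2} \le 8e^{-\eps d^{1/3}|X|/2} \le 8d^{-3|X|}, \]
and the upper bound gives $(1-\eta)^{-|\pl X|} \le 4^{|X|}$.
If $X \in \mc{C}$ has size $k$ and $e \in \pl X$ then, by traversing a spanning tree,
we see that $X$ is the vertex set of a walk of length $2k-2$ starting at an end of $e$.
So for each edge $e$ there are at most $2d^{2k-2}$ such sets, and
\[ \sum_{X \in \mc{C}:\, e \in \pl X} (1-\eta)^{-|\pl X|}\, \mb{P}(\mc{B}_X)
\le \sum_{k \ge 1} 2d^{2k-2} \cdot 4^k \cdot 8d^{-3k}
= \frac{16}{d^2} \sum_{k \ge 1} \Big( \frac{4}{d} \Big)^k \le \eta. \]
We may therefore condition on the event $\mc{N}$ that all sets in $\mc{C}$ are balanced.

On $\mc{N}$, in fact every $X \sub V(G)$ is balanced.
Indeed, if $|X| \le n$ then each component of $G[X]$ has its vertex set $X'$ in $\mc{C}$,
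and $\pl_j X$ is the disjoint union of the sets $\pl_j X'$,
so \eqref{eq:bal} follows by summing over components.
If $|X|>n$ then we pass to the complement, using $\pl_j X=\pl_{3-j}(V(G) \sm X)$.

Adding the upper bounds in \eqref{eq:bal} for $i=j=1$ and $i=j=2$
gives exactly \eqref{eq:flow}.
Thus Lemma \ref{lem:flow} provides a factorisation $(G_1,G_2)$
in which each $G_i$ is $d_i$-regular and contains $L_i$.
We fix one such factorisation for each labelling in $\mc{N}$.

For property 1, we add the lower bounds in \eqref{eq:bal} for $j=1,2$.
For $|X| \le n$ this gives
\[ |G_i \cap \pl X| \ge |L_i \cap \pl X| \ge (p_i-2q)|\pl X|
\ge \lambda p_i|\pl X| \ge \lambda\eps d_i|X|. \]

For property 2, if $S_1 \sub G_1$ and $S_2 \sub G_2$ then
no edge of $S_1$ is labelled $2$ and no edge of $S_2$ is labelled $1$.
This event is determined by the labels on $S_1 \cup S_2$,
and before conditioning it has probability $\prod_i (p_i+q)^{|S_i|}$.
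By Lemma \ref{lem:local}, its probability given $\mc{N}$ is at most
\[ \prod_{i=1}^2 \Big( \frac{p_i+q}{1-1/d} \Big)^{|S_i|}
\le \prod_{i=1}^2 \Big( \frac{p_i}{\lambda} \Big)^{|S_i|}, \]
since $p_i+q \le (1+3q)p_i$ and $(1+3q)\lambda \le 1-3q \le 1-1/d$.
\end{proof}

\section{Random host graphs}

Keevash derives Theorem \ref{thm:main} from a statement \cite[Theorem 3.1]{K}
in which $H$ is itself random and may be sparse.
Although we did not need this, we show that it also follows from Theorem \ref{thm:main+},
via the union bound for small sets used in \cite{JP,K}.
A random $H \sub K_{n,n}$ is \emph{$\sigma$-spread} if
$\mb{P}(S \sub H) \le \sigma^{|S|}$ for all $S \sub K_{n,n}$.
We call $H$ \emph{$(\delta,\delta',p)$-dense} if
$|H[V_1,V_2]| \ge (1-\delta)p|V_1||V_2|$ whenever $|V_1|,|V_2| \ge \delta' n$.

\begin{cor}
Given $C \ge 1$, there is $K>0$ such that the following holds
for $0<\delta \le 1/2$, $0<\delta' \le (2eC)^{-2}$ and $r \in [n]$.
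Let $H \sub K_{n,n}$ be a $Cr/n$-spread random graph
that is always $r$-regular and $(\delta,\delta',r/n)$-dense.
Then, after conditioning $H$ on an event of probability greater than $1-n^{-8}$,
we can choose a random $1$-factorisation of $H$ whose overall distribution is $K/n$-spread.
\end{cor}

\begin{proof}
If $r<80$ then an arbitrary $1$-factorisation of $H$ is $80C/n$-spread, so let $r \ge 80$.
We will condition on $H$ being a $1/8$-expander.
Suppose this fails at a set $X$, and write $X_i=X \cap U_i$, where (say) $a:=|X_1| \ge |X_2|$.
Then $|X_2| \le n/2$ and $|H[X_1,U_2 \sm X_2]|<ra/4$, so density forces $1 \le a<\delta' n$.
By regularity, after enlarging $X_2$ we have two sets of size $a$
with at least $s=\lceil ra/2 \rceil$ edges between them.
For given $a$, as $2eCa/n \le (a/n)^{1/2}$ and $a \le n/e$, this has probability at most
\[ \binom{n}{a}^2 \binom{a^2}{s} \Big( \frac{Cr}{n} \Big)^s
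\le \Big( \frac{en}{a} \Big)^{2a} \Big( \frac{2eCa}{n} \Big)^s
\le \Big( \frac{a}{n} \Big)^{ra/4-4a} \le \Big( \frac{a}{n} \Big)^{16a} \le n^{-16}. \]
So $H$ is a $1/8$-expander with probability at least $1-n^{-15}$,
and conditional on this it is $2Cr/n$-spread.
Theorem \ref{thm:main+} gives each outcome a $K_0/r$-spread random $1$-factorisation,
for an absolute constant $K_0$, and the overall distribution is then $2CK_0/n$-spread.
\end{proof}

\end{document}
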